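\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\eps}{\epsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Controlled Schwinger-boson expansion for frustrated antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schwinger-boson theory of Heisenberg magnets, with both bond order parameters retained, is shown to be the beginning of an asymptotic expansion. For the symplectic $N$-flavor model with arbitrary couplings, the mean-field ground-state energy is proved exact as $N\to\infty$, with an error per bond that is independent of the system size. On any cluster whose mean-field minima are gapped and stable, the Gaussian-fluctuation formula is proved to be the exact next term, and the expansion is continued to all orders in $1/N$. For a distorted Shastry-Sutherland lattice with strong dimers, the Gaussian term is found in closed form and shown to remain valid in the thermodynamic limit. For ordinary spins, the dimer phase of the Shastry-Sutherland model is shown to end at a coupling ratio between $\frac49(2S+1)$ and $2S+1$, which settles its scaling with $S$.
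\end{abstract}

\maketitle

\section{Introduction}

Schwinger bosons describe ordered and disordered quantum magnets without breaking spin rotation symmetry by hand~\cite{aa,rs}. On frustrated lattices the method works best when both singlet bond operators, $A$ and $B$, acquire expectation values~\cite{cgt}. The Gaussian correction to the energy in this scheme was computed by Trumper \emph{et al.}\ for simple lattices~\cite{trumper} and by Quist for general ones~\cite{quist}. Quist pointed out that no small parameter controlled the calculation, reported that its outcome depended on the gauge, and asked in what limit it becomes exact. Flint and Coleman later supplied an $N$-flavor Hamiltonian whose formal saddle point is the two-operator theory~\cite{fc}, and the fluctuation corrections have since been developed diagrammatically~\cite{ghioldi,zhang}. These treatments expand an integral with a complex weight around a chosen stationary point. To our knowledge they come with neither an error estimate nor a proof that this point governs the ground state. The general argument that large-$N$ limits are classical~\cite{yaffe} gives no such estimate either. Rigorous harmonic expansions exist for Toeplitz operators and for mean-field spin and Bose systems~\cite{deleporte,mw,bps}, but they do not treat the local constraint.

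In this paper we supply the proofs. We first show, with no assumption on the couplings or the phase, that mean-field theory is exact at large $N$ uniformly in the volume. We then show that at a stable minimum the formula of Refs.~\cite{trumper,quist} is the exact next term of an expansion valid to all orders. As an application we consider the Shastry-Sutherland lattice, where we also improve the rigorous bound of L\"ow and M\"uller-Hartmann~\cite{lmh} on the dimer phase of the physical model.

\section{Schwinger-boson method}

Consider $N_s$ sites with real couplings $J_{ij}$, and fix a spin $S>0$. Each site carries bosons $a_{im},b_{im}$ of flavors $m=1,\dots,N$. In the physical subspace its total boson number is $n_i=2NS$. Set
\begin{equation}
A_{ij}=\frac12\sum_m(a_{im}b_{jm}-b_{im}a_{jm}),\qquad
B_{ij}=\frac12\sum_m(a^\dag_{im}a_{jm}+b^\dag_{im}b_{jm}).
\end{equation}
The Hamiltonian of Ref.~\cite{fc} is
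\begin{equation}
H_N=\frac1N\sum_{\langle ij\rangle}J_{ij}\,T_i\cdot T_j,\qquad
T_i\cdot T_j=\;:\!B_{ij}^\dag B_{ij}\!:-A_{ij}^\dag A_{ij}.
\end{equation}
The components of $T_i$ are traceless Hermitian boson bilinears which generate Sp($N$), and $T_i\cdot T_i=n_i(n_i+2N)/4$~\cite{fc}. For $N=1$ this is the spin-$S$ Heisenberg model. We write $E_N$ for the ground-state energy in the physical subspace, and we put $\tau(s)=\sqrt{s(s+1)}$ and $\tau_0=\tau(S)$.

An SU(2)-invariant state of a single flavor has two-point functions $\Gamma=(\alpha,\beta)$, where $\alpha_{ij}=\langle a_ib_j\rangle=-\alpha_{ji}$ and $\beta_{ij}=\langle a_i^\dag a_j\rangle$. On a bond these are the means of $A_{ij}$ and $B_{ij}$. They satisfy
\begin{equation}
\label{adm}
\begin{pmatrix}\beta&\alpha^*\\ \alpha^{T}&1+\beta^{T}\end{pmatrix}\ge0 .
\end{equation}
Conversely, every such \emph{admissible} $\Gamma$ is realized by an invariant Gaussian state. With $s_i=\beta_{ii}$, Eq.~(\ref{adm}) shows that $|\alpha_{ij}|^2$ and $|\beta_{ij}|^2$ are both at most $\tau(s_i)\tau(s_j)$. The mean-field energy is
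\begin{equation}
E_{\rm MF}=\min\{h(\Gamma):\ \Gamma\text{ admissible, all }s_i=S\},\qquad
h(\Gamma)=\sum_{\langle ij\rangle}J_{ij}\left(|\beta_{ij}|^2-|\alpha_{ij}|^2\right).
\end{equation}
This is the usual theory with no ansatz imposed, so it includes nonuniform and Bose-condensed solutions. It is invariant under the gauge transformations $e^{i\sum_i\theta_in_i}$.

\begin{theorem}
\label{thm1}
For all couplings, all $N_s$ and all $N\ge1$,
\begin{equation}
|E_N-NE_{\rm MF}|\le(S+1)^2\,(3\sqrt N+23)\sum_{\langle ij\rangle}|J_{ij}| .
\end{equation}
\end{theorem}

On a lattice with summable couplings, therefore, the limits $N\to\infty$ and $N_s\to\infty$ of $E_N/(NN_s)$ commute. The proof rests on a lemma in which half of the flavors are measured. Decorrelating a state by measuring part of it is an idea we take from quantum de Finetti arguments~\cite{bh}.

\begin{lemma}
\label{lem1}
Let $N\ge2$, and let $\rho$ be an {\rm Sp(}$N${\rm)}-invariant density matrix on the physical subspace. There is a random admissible $\Gamma$, with a gauge-invariant law, such that $s_i\le2S$, $\E s_i=S$, ${\rm Var}\,s_i\le\tau_0^2/N$ and, for $i\ne j$,
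\begin{equation}
\label{sample}
\left|\tfrac1N\langle T_i\cdot T_j\rangle-N\,\E\left(|\beta_{ij}|^2-|\alpha_{ij}|^2\right)\right|\le23(S+1)^2 .
\end{equation}
\end{lemma}

\emph{Proof.} The physical states of a site form an irreducible representation of Sp($N$), so each one-site marginal of $\rho$ is maximally mixed. The number of bosons in $k$ of the flavors on a site is then beta-binomial, with mean $2kS$ and variance $4k\tau_0^2(N-k)/(2N+1)\le2k\tau_0^2$.

Keep $k=\lceil N/2\rceil$ flavors and measure the other $k'=N-k\ge N/3$ in the coherent-state basis. The conditional state of the kept flavors is Sp($k$)-invariant. Let $\Gamma$ be its one-flavor two-point functions. The law of $\Gamma$ is gauge invariant because $\rho$ is invariant and the measurement is covariant. The claims about $s_i$ follow because $2ks_i$ is the conditional mean of the number of kept bosons.

Let $X^{(m)}$ be the flavor-$m$ part of $A_{ij}$ or $B_{ij}$, and let $\xi$ be its conditional mean in a kept flavor. Put $X_2=\langle X^{(1)\dag}X^{(2)}\rangle$, which is real by flavor symmetry. Since $i\neq j$, replacing the operators of a measured flavor by their measured amplitudes gives an unbiased estimate $X(z)$ of $X^{(m)}$. If $n$ counts the bosons of one flavor on one site, then
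\[
\langle X^{(1)\dag}X^{(1)}\rangle\le\E|X(z)|^2\le\tfrac14\langle(n+2)(n+3)\rangle\le R\equiv\tfrac32(S+1)^2 .
\]
Hence $|X_2|\le R$. Averaging $X^{(m)}$ over the kept flavors and applying the Cauchy-Schwarz inequality gives $\E|\xi|^2\le X_2+2R/k$. The average $\bar X$ of the $k'$ estimates obeys $\E\,\xi^*\bar X=X_2$ and $\E|\bar X|^2\le X_2+2R/k'$. So $\E|\xi-\bar X|^2\ge0$ gives $\E|\xi|^2\ge X_2-2R/k'$. Finally,
\begin{equation}
\label{twoflavor}
\tfrac1N\langle T_i\cdot T_j\rangle=(N-1)(B_2-A_2)+\langle{\bf S}_i^{(1)}\cdot{\bf S}_j^{(1)}\rangle ,
\end{equation}
and the last term has modulus at most $\langle n(n+2)\rangle/4\le R$. The left side of Eq.~(\ref{sample}) is thus at most $15R$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm1}.} The case $N=1$ is trivial, since $|E_1|$ and $|E_{\rm MF}|$ are at most $\tau_0^2\sum|J_{ij}|$. Let $N\ge2$ and define $\gamma(s)=\min\{S/s,\,(S+1)/(s+1)\}$. Checking $s\ge S$ and $s<S$ separately gives $\gamma(s)\tau(s)\le\tau_0$ and $|\gamma(s)-1|\,\tau(s)\le\sqrt{1+1/S}\,|s-S|$. If $s_i$ and $s_j$ have mean $S$ and variance at most $\tau_0^2/N$, then $\E\tau(s_i)^2\le2\tau_0^2$, and therefore
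\begin{equation}
\label{rescale}
\E\,|\gamma(s_i)\gamma(s_j)-1|\,\tau(s_i)\tau(s_j)\le(1+\sqrt2)\sqrt{1+1/S}\;\frac{\tau_0^2}{\sqrt N}\le\frac{3(S+1)^2}{\sqrt N}.
\end{equation}

For the lower bound, apply Lemma~\ref{lem1} to the uniform mixture of ground states. Multiply the rows and columns of the matrix (\ref{adm}) that belong to site $i$ by $\sqrt{\gamma(s_i)}$. Then raise its diagonal entries to $S$ and $S+1$. The result is admissible and satisfies the constraint, so its energy is at least $E_{\rm MF}$. Each bond energy has been multiplied by $\gamma(s_i)\gamma(s_j)$. Equations (\ref{sample}) and (\ref{rescale}) now give the bound.

For the upper bound, put every flavor in a Gaussian state that minimizes $h$. Wick's theorem gives $\langle{\bf S}_i\cdot{\bf S}_j\rangle=\frac32(|\beta_{ij}|^2-|\alpha_{ij}|^2)$. By Eq.~(\ref{twoflavor}) the energy is $(N+\frac12)E_{\rm MF}$. This is at most $NE_{\rm MF}$, since $\alpha=0$, $\beta=S\cdot1$ is allowed and has $h=0$. The variable $s_i=n_i/2N$ has mean $S$ and variance $\tau_0^2/2N$.

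Now measure each $n_i$, and remove or add bosons one at a time until $n_i=2NS$. With $\phi_\sigma$ denoting the $2N$ bosons of the site, we use the channels
\[
\rho\mapsto\frac1n\sum_\sigma\phi_\sigma\rho\,\phi_\sigma^\dag,\qquad
\rho\mapsto\frac1{n+2N}\sum_\sigma\phi_\sigma^\dag\rho\,\phi_\sigma ,
\]
the second being Werner's cloning map~\cite{werner}. For a traceless bilinear $T$ one has $\sum_\sigma\phi^\dag_\sigma T\phi_\sigma=(n-1)T$ and $\sum_\sigma\phi_\sigma T\phi^\dag_\sigma=(n+2N+1)T$. The whole procedure therefore multiplies $T_i$ by $\gamma(s_i)$, and it produces a physical state. Since $|T_i\cdot T_j|\le N^2\tau(s_i)\tau(s_j)$, Eq.~(\ref{rescale}) bounds its cost in energy. \qed

\medskip
We turn to fluctuations. Call $\Gamma$, with all $s_i=S$, a \emph{gapped saddle} if for some real $\lambda_i$
\begin{equation}
\sum_{\langle ij\rangle}J_{ij}\left(\beta_{ij}^*B_{ij}-\alpha_{ij}^*A_{ij}+{\rm H.c.}\right)+\sum_i\lambda_in_i={\rm const}+\sum_k\omega_kF_{kk},\qquad\omega_k>0,
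\end{equation}
and the quasiparticle vacuum $|0\rangle$ has two-point functions $\Gamma$. The quasiparticles have the form $c_{km\uparrow}=\sum_i(u_{ki}a_{im}+v_{ki}b^\dag_{im})$ and $c_{km\downarrow}=\sum_i(u_{ki}b_{im}-v_{ki}a^\dag_{im})$. Their invariant bilinears are
\[
F_{kl}=\sum_m(c^\dag_{km\uparrow}c_{lm\uparrow}+c^\dag_{km\downarrow}c_{lm\downarrow}),\qquad
P_{kl}=\frac1{\sqrt{2N}}\sum_m(c_{km\uparrow}c_{lm\downarrow}-c_{km\downarrow}c_{lm\uparrow}),
\]
and $P_{kl}^\dag$. With $\eps=N^{-1/2}$ and $\delta n_i=n_i-2NS$, the Bogoliubov transformation gives
\begin{equation}
\label{lin}
\eps(A_{ij}-N\alpha_{ij})=x_{ij}+\eps x'_{ij},\qquad
\eps(B_{ij}-N\beta_{ij})=y_{ij}+\eps y'_{ij},\qquad
\eps\,\delta n_i=q_i+\eps q_i' .
\end{equation}
Here $x,y,q$ are linear in $P$ and $P^\dag$, the primed quantities are linear in $F$, and no coefficient depends on $N$.

Label the pairs $k<l$ by $\mu$, and put $\omega_\mu=\omega_k+\omega_l$. Replacing each $P_\mu$ by a canonical boson $p_\mu$ defines the oscillator Hamiltonian
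\begin{equation}
H_2=\sum_\mu\omega_\mu p_\mu^\dag p_\mu+V,\qquad
V=\sum_{\langle ij\rangle}J_{ij}\left(y_{ij}^\dag y_{ij}-x_{ij}^\dag x_{ij}-S/2\right).
\end{equation}
The $q_i$ commute with each other and with $H_2$, as shown in the Appendix. Let $Q_1,\dots,Q_r$ be a maximal linearly independent subset of them, and complete it to canonical coordinates $(Q,\Theta,\zeta)$. Then $H_2$ does not contain the gauge angles $\Theta$. We call the saddle \emph{stable} if the quadratic form obtained by setting $Q=0$ is positive definite in $\zeta$. A canonical shift of $\zeta$ by multiples of $Q$ then leads to the normal form
\begin{equation}
\label{normal}
H_2=E^{(1)}+\sum_\nu\Omega_\nu d_\nu^\dag d_\nu+\sum_{ab}m_{ab}Q_aQ_b,\qquad\Omega_\nu>0,
\end{equation}
which defines $E^{(1)}$. The matrix $m_{ab}$ need not be positive. We allow $r<N_s$, as happens when the saddle has a residual U(1) gauge symmetry.

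\begin{theorem}
\label{thm2}
Fix a cluster, and let $N\to\infty$ with $NS$ an integer.

{\rm(a)} To each stable saddle belong real numbers $E^{(2)},E^{(3)},\dots$ such that, for every $M\ge1$, $H_N$ has a physical eigenvalue within $O(N^{-M})$ of
\begin{equation}
{\cal E}_M=Nh(\Gamma)+E^{(1)}+\frac{E^{(2)}}N+\dots+\frac{E^{(M)}}{N^{M-1}} .
\end{equation}

{\rm(b)} Suppose that the minimizers of $h$ form finitely many gauge orbits, each consisting of stable saddles. Then $E_N=\min{\cal E}_M+O(N^{-M})$, the minimum being taken over these orbits.
\end{theorem}

The proof is in the Appendix. It remains to evaluate $E^{(1)}$. In the vacuum of the $p_\mu$ we have $\langle V\rangle=\langle0|H_N|0\rangle-Nh=h/2$. Comparing the normal-ordered and symmetrically ordered forms of $H_2$, as in the random-phase approximation~\cite{ring}, gives
\begin{equation}
\label{e1sum}
E^{(1)}=\frac h2+\frac12\Big(\sum_\nu\Omega_\nu-\sum_\mu\omega_\mu-w_1\Big),\qquad
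w_1=\sum_{\langle ij\rangle}J_{ij}\big\langle\{y_{ij}^\dag,y_{ij}\}-\{x_{ij}^\dag,x_{ij}\}\big\rangle .
\end{equation}
Now write $V={\rm const}+\frac12\sum_aU_aX_a^2$, where the $X_a$ are the Hermitian real and imaginary parts of $x_{ij}$ and $y_{ij}$, and $U_a=-2J_{ij}$ and $+2J_{ij}$ respectively. Let $\Pi_{ab}(\omega)$ be the Matsubara correlation function of $X_a$ and $X_b$ in the vacuum, which is the two-boson bubble. Put ${\rm D}_{ab}=-U_a\Pi_{ab}$. By Sylvester's identity, $\det(1-{\rm D})$ is the ratio of the determinants of the oscillator actions with and without $V$. Equation (\ref{normal}) then gives
\[
\det\left(1-{\rm D}(\omega)\right)=\frac{\omega^{2r}\prod_\nu(\omega^2+\Omega_\nu^2)}{\prod_\mu(\omega^2+\omega_\mu^2)} .
\]
We have $\int\frac{d\omega}{4\pi}\ln\frac{\omega^2+a^2}{\omega^2+b^2}=\frac12(a-b)$ for $a,b\ge0$, and $\int\frac{d\omega}{4\pi}{\rm Tr\,D}=-\frac12\sum_aU_a\langle X_a^2\rangle=-\frac12w_1$. Hence
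\begin{equation}
\label{e1int}
E^{(1)}=\frac h2+\int_{-\infty}^{\infty}\frac{d\omega}{4\pi}\left[{\rm Tr\,D}+\ln\det(1-{\rm D})\right].
\end{equation}
For a periodic saddle ${\rm D}$ is block diagonal in momentum. Equation (\ref{e1int}) is then the formula obtained in the Appendix of Ref.~\cite{quist}, in the gauge with static Lagrange multipliers. Theorem~\ref{thm2} identifies it as a coefficient of the exact energy.

\section{Shastry-Sutherland lattice}

The Shastry-Sutherland model~\cite{ss} is a square lattice of bonds $J_1$, with dimer bonds $J_2>0$ on diagonals of alternate plaquettes. We write $g=J_2/J_1$. Each dimer is the base of two triangles whose apexes belong to other dimers, so there are $N_s$ triangles. The product of dimer singlets is an eigenstate. Numerical work finds that it gives way to a plaquette phase for $S=1/2$~\cite{cm}, and finds an intermediate helical phase for $S=1$ and $3/2$~\cite{wwg}.

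To obtain a case with nonzero fluctuations, we give the two legs of each triangle strengths $J$ and $J'$, in either order. We use rectangular periodic clusters of at least $4\times4$ sites, so that two dimers share at most one triangle. Define
\begin{equation}
\varphi(J,J')=\tfrac12\left[\sqrt{w(w-2\Delta)}-w+\Delta\right],\qquad w=J_2-\tfrac12J,\quad\Delta=(J-J')S(S+1).
\end{equation}

\begin{theorem}
\label{thm3}
There is $c_S>0$ such that, for $|J|,|J'|\le c_SJ_2$, the hypothesis of Theorem~\ref{thm2}{\rm(b)} holds on every such cluster. As $N\to\infty$ with $NS$ an integer,
\begin{equation}
E_N/N_s=-\tfrac12NJ_2S(S+1)+\varphi(J,J')+\varphi(J',J)+o(1),
\end{equation}
uniformly in $N_s$.
\end{theorem}

\emph{Proof.} On a dimer $(1,2)$ introduce quasiparticles by
\begin{equation}
\label{dimerqp}
a_1=uc_{1\uparrow}+vc^\dag_{2\downarrow},\quad b_1=uc_{1\downarrow}-vc^\dag_{2\uparrow},\quad
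a_2=uc_{2\uparrow}-vc^\dag_{1\downarrow},\quad b_2=uc_{2\downarrow}+vc^\dag_{1\uparrow},
\end{equation}
with $u^2=v^2+1$. For $v^2=S$, their common vacuum is a gapped saddle with $\alpha_{12}=\tau_0$ and $\omega_k=J_2/4$.

We first show that it is the only minimizer. Take any admissible $\Gamma$ with all $s_i\le2S$, and set
\[
\kappa=|\beta_{12}|^2-|\alpha_{12}|^2+\tfrac12\left[\tau(s_1)^2+\tau(s_2)^2\right].
\]
Choose the gauge $\alpha_{12}\ge0$, and use Eq.~(\ref{dimerqp}) with $v^2=(s_1+s_2)/2$. The occupation of the two up-spin quasiparticles is $\nu=4uv(uv-\alpha_{12})\ge0$. By convexity of $\tau^2$, we have $\kappa\ge u^2v^2-\alpha_{12}^2\ge\nu/4$. For a site $3$ outside the dimer and $i=1,2$, Eq.~(\ref{dimerqp}) and the Cauchy-Schwarz inequality give
\begin{equation}
\label{mono}
|\alpha_{i3}|^2,\ |\beta_{i3}|^2\le(u^2+v^2)(s_3+1)\,\nu\le C_S\kappa,\qquad C_S=4(4S+1)(2S+1).
\end{equation}
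Put $J_*=\max(|J|,|J'|)$. When all $s_i=S$, the excess of $h$ over its dimer value is thus at least $(J_2-4C_SJ_*)\sum\kappa$, summed over dimers. For small $c_S$ this is positive unless every $\nu$ vanishes. The minimizer is therefore unique up to gauge.

Next let the apex $3$ belong to the dimer $(3,4)$, with $J_{13}=J$ and $J_{23}=J'$. Substituting Eq.~(\ref{dimerqp}) with $v^2=S$ gives
\begin{align*}
\sqrt2\,x_{13}&=u^2p_{13}+v^2p_{24}^\dag,&\sqrt2\,y_{13}&=uv\,(p_{14}^\dag-p_{23}),\\
\sqrt2\,x_{23}&=u^2p_{23}-v^2p_{14}^\dag,&\sqrt2\,y_{23}&=uv\,(p_{24}^\dag+p_{13}).
\end{align*}
Different pairs of dimers thus involve different oscillators. These bonds contribute nothing to $\langle V\rangle$. The modes $p_{13}$ and $p_{24}$ have the Hamiltonian
\begin{equation}
\label{twomode}
\tfrac12(J_2-Ju^4+J'\tau_0^2)\,p_{13}^\dag p_{13}+\tfrac12(J_2-Jv^4+J'\tau_0^2)\,p_{24}^\dag p_{24}-\tfrac12\Delta\,(p_{13}p_{24}+{\rm H.c.}).
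\end{equation}
It is positive definite for small $c_S$, and its ground-state energy is $\varphi(J,J')$. In the same way $p_{23}$ and $p_{14}$ give $\varphi(J',J)$. Modes joining uncoupled dimers are free, with frequency $J_2/2$. The mode $p_{12}$ is pure gauge, since $q_1=q_2\propto p_{12}+p_{12}^\dag$. It contributes zero, because an isolated dimer has energy exactly $-NJ_2\tau_0^2$. Theorem~\ref{thm2} therefore applies and gives the stated $E^{(1)}$. The argument is unchanged for open clusters, and for dimer strengths that vary between $J_2/2$ and $J_2$.

For uniformity, divide the dimers into blocks of linear size at most $2\ell$, cutting $O(N_s/\ell)$ bonds. A product of Sp($N$)-invariant block ground states has zero energy on the cut bonds, which gives an upper bound. For a lower bound, apply Lemma~\ref{lem1} to the ground states of the whole cluster. With $\hat\kappa=T_1\cdot T_2/N+N\tau_0^2$, it gives $N\E\kappa=\langle\hat\kappa\rangle+O(1)$. By Eq.~(\ref{mono}), a cut bond then has energy at least $-J_*C_S\langle\hat\kappa\rangle-O(1)$, where $\hat\kappa$ refers to the base of its triangle. Measure each dimer energy from $-NJ_2\tau_0^2$, so that it equals $J_2\langle\hat\kappa\rangle$. The cut bonds can then be removed at a cost $O(N_s/\ell)$, provided that we lower $J_2$ by at most $4C_SJ_*\le J_2/2$ on the adjacent dimers. This changes $O(N_s/\ell)$ bounded terms in $E^{(1)}$. Only finitely many kinds of block occur for each $\ell$. By Theorem~\ref{thm2}, the error per site in both bounds is thus at most $C/\ell+C_\ell/N$, and $\ell$ is arbitrary. \qed

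\medskip
The result can be checked against ordinary perturbation theory. A triangle excites both of its dimers into the adjoint representation, with squared amplitude $\Delta^2N/(2N+1)$ and energy $J_2(N+1)/N$. The second-order shift is $-\Delta^2N^2/[J_2(N+1)(2N+1)]$. As $N\to\infty$ this tends to $-\Delta^2/2J_2$, which is the leading term of $\varphi(J,J')+\varphi(J',J)$.

In the undistorted model, $J=J'=J_1>0$, the Gaussian correction vanishes. The frequencies of Eq.~(\ref{twomode}) become $[J_2-(S+1)J_1]/2$ and $(J_2+SJ_1)/2$, so the dimer saddle softens at $g=S+1$. This suggests that the dimer phase ends at a value $g_c$ proportional to $S$. For the physical model, L\"ow and M\"uller-Hartmann proved that the dimer state is a ground state when $g\ge2S+1$. Their best opposite bound at large spin is only $g_c\ge\sqrt{2S}$~\cite{lmh}. A helical trial state closes this gap up to a constant factor.

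\begin{theorem}
\label{thm4}
For $N=1$, $J_1>0$ and any $S$, the ground-state energy per site of the infinite lattice lies strictly below the dimer energy when $g<\frac49(2S+1)$. Hence $\frac49(2S+1)\le g_c\le2S+1$.
\end{theorem}

\emph{Proof.} Label each dimer by the column $j$ of its left end. One of its apexes is the right end of a dimer $j-1$, and the other is the left end of a dimer $j+1$. Let ${\bf L}={\bf S}_{\rm right}+{\bf S}_{\rm left}$ and ${\bf D}={\bf S}_{\rm right}-{\bf S}_{\rm left}$. In a product of dimer states that depend only on $j$, the excess energy of a dimer and its two triangles is
\begin{equation}
\label{excess}
\tfrac12J_2\langle{\bf L}_j^2\rangle+\tfrac12J_1\langle{\bf L}_j\rangle\cdot\langle{\bf L}_{j-1}+{\bf L}_{j+1}+{\bf D}_{j-1}-{\bf D}_{j+1}\rangle .
\end{equation}
The singlet $|s\rangle$ and the Cartesian triplet states are related by $D^a|s\rangle=(2\tau_0/\sqrt3)|t_a\rangle$. Being odd under exchange, ${\bf D}$ has no matrix elements within the triplet. The state
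\[
\tfrac1{\sqrt2}\left(|s\rangle+\sqrt{2/3}\,|t_x\rangle+i\sqrt{1/3}\,|t_y\rangle\right)
\]
therefore has $\langle{\bf L}^2\rangle=1$, $\langle{\bf L}\rangle=(\sqrt2/3)\hat{\bf z}$ and $\langle{\bf D}\rangle=(2\sqrt2\tau_0/3)\hat{\bf x}$. Place it on the dimers $j$ after a rotation through $j\theta$ about the $y$ axis. For a suitable sense of rotation, Eq.~(\ref{excess}) becomes $\frac12J_2+\frac29J_1(\cos\theta-2\tau_0\sin\theta)$. Since $1+4\tau_0^2=(2S+1)^2$, the minimum over $\theta$ is $\frac12J_2-\frac29(2S+1)J_1$. \qed

\medskip
This lower bound on $g_c$ improves on those of Ref.~\cite{lmh} for every $S\ge3/2$. It is consistent with the estimate $1/g_c=0.28(1)$ from diagonalization at $S=2$~\cite{nsh}.

\section{Remarks}

The question raised in Ref.~\cite{quist} has a definite answer. The two-operator mean-field energy is exact in the symplectic large-$N$ limit on every lattice. At a stable minimum the Gaussian term is the exact first correction. Being a coefficient of an eigenvalue, that term cannot depend on a choice of gauge. A gauge-fixing prescription that disagrees with Eq.~(\ref{e1sum}) is not computing it. Theorem~\ref{thm2} also gives no support to using the Gaussian term for the ground state once the saddle has ceased to be the minimum. This is the situation of the N\'eel solution of Ref.~\cite{quist} beyond its bifurcation.

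The results have limitations. Stability is a finite matrix condition on any cluster, but we have verified it, together with global minimality, only for strong dimers and not for the N\'eel or helical solutions. Outside the setting of Theorem~\ref{thm3}, the remainder after the Gaussian term is not shown to be uniform in the volume. We expect the $\sqrt N$ in Theorem~\ref{thm1} to be replaceable by a constant, but we have not proved this. Finally, an asymptotic series need not be accurate at $N=1$. In the perturbative check above, the true shift at $N=1$ is one third of the Gaussian one. Theorems~\ref{thm1}--\ref{thm3} therefore do not decide the intermediate phase of the spin-$\frac12$ model.

\appendix

\section{Details of calculation}

Here we prove Theorem~\ref{thm2}. Constants may depend on the cluster and the saddle, but not on $N$. We construct approximate eigenvectors to all orders, show that they survive projection onto the physical subspace, and then show that the ground state overlaps one of them. The overall strategy is that of semiclassical analysis at a well~\cite{deleporte}, and the exponential weights are of Agmon's type~\cite{agmon}.

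\subsection{Pair operators}

Let $\cN=\sum_kF_{kk}$. Since $:\!B_{ij}^\dag B_{ij}\!:\;=B_{ij}^\dag B_{ij}-n_j/4$, the operator
\begin{equation}
\label{Htilde}
\tilde H=\sum_k\omega_kF_{kk}+\sum_{\langle ij\rangle}J_{ij}\left[(y+\eps y')^\dag(y+\eps y')-(x+\eps x')^\dag(x+\eps x')-S/2\right]_{ij}
\end{equation}
equals $H_N-Nh$ on the physical subspace. On the full Fock space it differs from $H_N-Nh$ by a linear combination of the $\delta n_i$, so it commutes with every $n_i$.

The commutators $[F,P^\dag]$ are linear in $P^\dag$, and $[P_\mu,P^\dag_{\mu'}]=\delta_{\mu\mu'}+\eps^2(\text{linear in }F)$. Also $\|F_{kl}\phi\|\le\|\cN\phi\|$. We shall need
\begin{equation}
\label{pair}
\sum_lP_{kl}^\dag P_{kl}\le F_{kk}\left(1+\frac{N_s\,\cN}{2N}\right).
\end{equation}
To prove it, write $\sqrt{2N}P_{kl}\phi=\sum_\sigma c_{l\sigma}\phi_\sigma$, where $\sigma$ runs over all $2N$ components. Each $\phi_\sigma$ is $\pm$ a component of $c_k\phi$, so $\sum_\sigma\|\phi_\sigma\|^2=\langle\phi|F_{kk}|\phi\rangle$. The maps $Y_l:(\phi_\sigma)\mapsto\sum_\sigma c_{l\sigma}\phi_\sigma$ obey $Y_lY_{l'}^\dag=2N\delta_{ll'}+F_{l'l}$. This operator matrix has norm at most $2N+N_sj$ on the sector $\cN\le j$, and Eq.~(\ref{pair}) follows.

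Realize the oscillators on Bargmann space, with $p^\dag_\mu=z_\mu$ and $p_\mu=\partial_\mu$. There we let $\cN$ denote twice the degree. For a polynomial $f$, put $\iota f=f(P^\dag)|0\rangle$. By the commutation relations, $P^\dag_\mu$ acts on $f$ as $z_\mu$, each $F$ acts as an operator of the type $z\partial$, and $P_\mu$ acts as $\partial_\mu+\eps^2R_\mu$ with $R_\mu$ of the type $z\partial\partial$. Consequently
\begin{equation}
\label{inter}
\tilde H\iota=\iota\,{\cal H}(\eps),\qquad\eps\,\delta n_i\,\iota=\iota\,{\cal Q}_i(\eps),
\end{equation}
where ${\cal H}$ and ${\cal Q}_i$ are polynomials in $\eps$, $p$ and $p^\dag$, with ${\cal H}(0)=H_2$ and ${\cal Q}_i(0)=q_i$. Each power of $\eps$ reverses their parity under $z\to-z$.

The map $\iota$ is nearly isometric. For homogeneous $f$ and $f'$ of degree $j$, Euler's identity gives
\[
\langle\iota f|\iota f'\rangle=\frac1j\sum_\mu\langle\iota\,\partial_\mu f|\iota(\partial_\mu+\eps^2R_\mu)f'\rangle .
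\]
Here $\sum_\mu\|\partial_\mu f\|^2=j\|f\|^2$ and $\|R_\mu f'\|\le Cj^{3/2}\|f'\|$. By induction on $j$,
\begin{equation}
\label{gram}
|\langle\iota f|\iota f'\rangle-\langle f|f'\rangle|\le(e^{Cj^2/N}-1)\,\|f\|\,\|f'\| .
\end{equation}
In particular $\iota$ is injective on each degree for large $N$. The exact commutation relations then imply $[q_i,q_j]=[H_2,q_i]=0$.

We extend $\iota$ to all of Bargmann space by first discarding degrees above $N^{1/4}$. By Eq.~(\ref{gram}), $\|e^{t\cN}\iota f\|\le2\|e^{t\cN}f\|$ for large $N$. Equations (\ref{inter}) then acquire errors that involve only the components of $f$ with degree near $N^{1/4}$.

\subsection{Approximate eigenvectors}

In the Schr\"odinger representation adapted to Eq.~(\ref{normal}), let $f_0$ be $e^{-|Q|^2/2}$ times the vacuum of the $d_\nu$. Let $\cD$ be the space of polynomials times $f_0$. In Bargmann space $f_0\propto e^{z\cdot Wz/2}$ with $\|W\|<1$, and $\cD=\mathbb{C}[z]f_0$. For small $t>0$, $e^{t\cN}$ maps $\cD$ onto a dense space of the same type. The truncation errors on $\cD$ are therefore $O(N^{-\infty})$, even after multiplication by $e^{t\cN}$. We have
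\begin{equation}
\label{split}
\cD={\rm span}\Big\{\prod_\nu(d_\nu^\dag)^{k_\nu}f_0\Big\}\oplus\sum_aQ_a\cD .
\end{equation}
Modulo the second summand, $H_2$ acts on the first with eigenvalues $E^{(1)}+\sum_\nu k_\nu\Omega_\nu$. It follows that $\cD=\mathbb{C}f_0+(H_2-E^{(1)})\cD+\sum_aQ_a\cD$.

Let ${\cal Q}_a$ be the ${\cal Q}_i$ whose leading terms are the $Q_a$. We can now solve
\begin{equation}
\label{quasi}
[{\cal H}(\eps)-e(\eps)]f=\sum_a{\cal Q}_a(\eps)u_a+\eps^jf_{\rm rem}
\end{equation}
for any $j$, with $f=f_0+\eps f_1+\cdots$ and $e=E^{(1)}+\cdots$. Here $f$, $u_a$ and $f_{\rm rem}$ are polynomials in $\eps$ with coefficients in $\cD$. Indeed, at each order $i$ one must write a known element of $\cD$ as $(H_2-E^{(1)})f_i-e_if_0-\sum_aQ_au_{a,i}$, and we have just seen that this is possible. Parity lets us take $e_i=0$ for odd $i$. We set $E^{(i+1)}=e_{2i}$.

Let ${\cal P}$ project onto the physical subspace. It commutes with $\tilde H$ and annihilates the range of each $\delta n_i$, so $[\tilde H-e(\eps)]{\cal P}\iota f=O(\eps^j)$. We claim that $\|{\cal P}\iota f\|\ge c\,\eps^r$. Since $j$ is arbitrary and $H_N$ is self-adjoint, this proves part (a), including the reality of the coefficients.

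To prove the claim it suffices to estimate
\begin{equation}
\label{proj}
\langle0|{\cal P}\iota f\rangle=\int\frac{d^{N_s}\theta}{(2\pi)^{N_s}}\,\langle0|e^{i\theta\cdot\delta n}\iota f\rangle .
\end{equation}
The vacuum of one flavor is proportional to $\exp(\sum_{ij}Z_{ij}a_i^\dag b_j^\dag)$ acting on the empty state, with $Z$ antisymmetric. It is preserved up to a phase exactly when $\theta_i+\theta_j=0$ modulo $2\pi$ whenever $Z_{ij}\ne0$, and the phase is then $1$. Call this group ${\cal G}$. Each connected component of the graph of $Z$ contributes a circle to ${\cal G}$ if it is bipartite, and $\{0,\pi\}$ otherwise. Thus $2\theta$ lies in the identity component whenever $\theta\in{\cal G}$. A generator of that component annihilates $|0\rangle$, and so has $\sum_i\theta_i=0$ because all $\langle n_i\rangle$ are equal. As $NS$ is an integer, $e^{2iNS\sum_i\theta_i}=1$ on ${\cal G}$. The integrand of Eq.~(\ref{proj}) is therefore a function on the quotient by ${\cal G}$. This quotient is a torus of dimension $r$, since $\theta\cdot n$ has zero variance in $|0\rangle$ exactly when $\theta\cdot q=0$.

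Let $\pi(\theta)$ be the probability that $e^{-i\theta\cdot n}$ excites a given flavor out of its vacuum. On the quotient it vanishes only at the identity, where its Hessian is twice the nondegenerate one-flavor number covariance. Thus $\pi(\theta)\ge c|\theta|^2$. The flavors are independent, so
\[
\|e^{-t\cN}e^{-i\theta\cdot\delta n}|0\rangle\|^2\le\left[1-(1-e^{-2t})\pi(\theta)\right]^N .
\]
The integrand is consequently bounded by $Ce^{-cN|\theta|^2}$. Put $\theta=\eps\vartheta$, using the $r$ coordinates that correspond to the $Q_a$. Duhamel's formula and Eq.~(\ref{inter}) give $e^{i\eps\vartheta\cdot\delta n}\iota f=\iota\,e^{i\vartheta\cdot Q}f_0+O(\eps)$ for fixed $\vartheta$. By dominated convergence, $\eps^{-r}\langle0|{\cal P}\iota f\rangle$ tends to a positive multiple of $\int d^r\vartheta\,\langle1|e^{i\vartheta\cdot Q}f_0\rangle$, where $1$ is the vacuum of the $p_\mu$. This is proportional to the overlap of two Gaussian wave functions restricted to $Q=0$, and it is nonzero. The claim follows.

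\subsection{The ground state}

Assume the hypothesis of part (b), and choose one saddle in each minimizing orbit. Part (a) gives $E_N\le\min{\cal E}_M+O(N^{-M})$. It is enough to show that every sequence of $N$ has a subsequence on which $E_N={\cal E}_M+O(N^{-M})$ for one of these saddles. We pass to subsequences freely.

\emph{Selection of a saddle.} Apply Lemma~\ref{lem1} to the uniform mixture of ground states. By Theorem~\ref{thm1}, the law of $\Gamma$ converges along a subsequence to a gauge-invariant law carried by the minimizers. Some orbit has positive mass. By invariance, so does every neighborhood of its chosen saddle. We use the quasiparticles of this saddle from now on.

Their mean number in one flavor is a continuous function of $\Gamma$ that vanishes at the saddle. Markov's inequality in the conditional state shows that, for any $\delta>0$, the kept flavors contain fewer than $\delta k/2$ quasiparticles with probability at least $c(\delta)>0$ for large $N$. The quasiparticle numbers of the individual flavors commute, are exchangeable, and have bounded second moments. Their average over the kept flavors therefore differs from $\cN/N$ by $O(1/N)$ in mean square. Hence $\cN\le\delta N$ with probability at least $c(\delta)/2$ for large $N$. We can thus find $\delta_N\to0$ and normalized ground states $\psi$ in which $\cN\le\delta_NN$ has probability at least $1/N$.

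Write $\tilde H\psi=e_N\psi$. By part (a), $e_N\le E^{(1)}+o(1)$. Fix a small $t>0$ and define
\[
\chi=\frac{e^{-t\cN}\psi}{\|e^{-t\cN}\psi\|},\qquad\cM=\langle\cN+1\rangle_\chi .
\]
Since $\|e^{-t\cN}\psi\|^2\ge e^{-2t\delta_NN}/N$, the part of $\chi$ with $\cN>\delta N$ is exponentially small for each fixed $\delta$, together with its moments. Therefore
\begin{equation}
\label{small}
\left\langle\eps(\cN+1)^{3/2}+\eps^2(\cN+1)^2\right\rangle_\chi=o(\cM).
\end{equation}
With Eq.~(\ref{pair}), this shows that every term of Eq.~(\ref{Htilde}) containing $x'$ or $y'$ has expectation $o(\cM)$ in $\chi$. The same holds for the noncanonical part of $[P,P^\dag]$.

\emph{Boundedness of $\cM$.} In this step the constants do not depend on $t$. Write $q_i=G_i+G_i^\dag$, with $G_i$ linear in $P$. The constraint $\delta n_i\psi=0$ becomes
\[
e^{2t}G_i\chi=-e^{-2t}G_i^\dag\chi-\eps q_i'\chi .
\]
Taking norms and using $\|G_i^\dag\chi\|^2=\|G_i\chi\|^2+O(1)+o(\cM)$, we obtain
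\begin{equation}
\label{gfix}
\|G_i\chi\|^2\le C/t+o(\cM).
\end{equation}
The eigenvalue equation gives ${\rm Re}\langle e^{-t\cN}\tilde He^{t\cN}\rangle_\chi=e_N$. On the left, the terms of $\tilde H$ that change $\cN$ by $\pm j$, with $j\le4$, are multiplied by $\cosh jt$. So
\begin{equation}
\label{agmon}
\langle\tilde H\rangle_\chi\le e_N+Ct^2\cM+o(\cM).
\end{equation}

Now regard $H_2$ as a classical quadratic form. The subspace on which all $G_i$ vanish lies in $\{Q=0\}$. It contains no gauge direction, because the displacement generated by a nonzero $\vartheta\cdot q$ changes $\vartheta\cdot G$ by a nonzero commutator. By stability, $H_2$ is positive definite on this subspace. Hence $H_2+K\sum_i|G_i|^2-\eta\sum_\mu\omega_\mu|p_\mu|^2\ge0$ for some large $K$ and small $\eta>0$. This form is a sum of squares of real linear forms. The corresponding expression in $P$ and $P^\dag$ differs from a sum of squares only by commutators, so its expectation in $\chi$ is at least $-C-o(\cM)$. Equation (\ref{pair}) gives
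\[
\sum_k\omega_kF_{kk}\ge\eta\,\omega_{\min}\cN+(1-\eta)\sum_\mu\omega_\mu P_\mu^\dag P_\mu-C\cN^2/N .
\]
Together these imply $\langle\tilde H+K\sum_iG_i^\dag G_i\rangle_\chi\ge\eta\,\omega_{\min}\cM-C-o(\cM)$. With Eqs.~(\ref{gfix}) and (\ref{agmon}),
\[
(\eta\,\omega_{\min}-Ct^2)\,\cM\le e_N+C/t+o(\cM).
\]
For small fixed $t$, it follows that $\cM$ is bounded and that $e_N$ is bounded below. We may assume $e_N\to e_\infty\le E^{(1)}$.

\emph{Identification of the limit.} Since $\cM$ is bounded, $\chi$ has a component $\phi_N$ of norm bounded below in a joint eigenspace of the $F_{kk}$ with fixed eigenvalues. Only finitely many monomials $P^I$ fail to annihilate $\phi_N$, and we may assume that all the norms $\|P^I\phi_N\|$ converge. Choose $I$ of maximal degree with a nonzero limit, and set $v_N=P^I\phi_N/\|P^I\phi_N\|$. Then $P_\mu v_N\to0$ for all $\mu$. Also $v_N$ is an eigenvector of $\sum_k\omega_kF_{kk}$ with a fixed eigenvalue $\omega_*\ge0$, which vanishes only if $v_N\propto|0\rangle$.

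For polynomials $f$ define, along a diagonal subsequence,
\[
\Lambda(f)=\lim\frac{\langle\psi|f(P^\dag)v_N\rangle}{\|e^{-t\cN}\psi\|}=\lim\,\langle\chi|e^{t\cN}f(P^\dag)v_N\rangle .
\]
On the vectors $f(P^\dag)v_N$, which have bounded $\cN$, the $P_\mu$ act as $\partial_\mu$ up to $o(1)$, and the $F_{kl}$ are bounded. Thus $\|f(P^\dag)v_N\|\to\|f\|$, and $|\Lambda(f)|\le C\|e^{t\cN}f\|$. By construction $\Lambda(z^I)\neq0$. The constraint and the eigenvalue equation give
\[
\Lambda(Q_af)=0,\qquad\Lambda\big((H_2+\omega_*-e_\infty)f\big)=0 .
\]
The functional and both identities extend to $\cD$ by continuity. The extension is nonzero because $e^{t\cN}\cD$ is dense. By Eq.~(\ref{split}), $\Lambda$ is then nonzero on some $\prod_\nu(d_\nu^\dag)^{k_\nu}f_0$, and for any such vector
\[
e_\infty=E^{(1)}+\omega_*+\sum_\nu k_\nu\Omega_\nu .
\]
Since $e_\infty\le E^{(1)}$, we must have $\omega_*=0$ and all $k_\nu=0$. We may therefore take $v_N=|0\rangle$, and we have $\Lambda(f_0)\ne0$.

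Finally, apply $\iota$ to Eq.~(\ref{quasi}), take the inner product with $\psi$, and divide by $\|e^{-t\cN}\psi\|$. The constraint terms drop out, leaving
\[
[e_N-e(\eps)]\,\langle\chi|e^{t\cN}\iota f\rangle=O(\eps^j).
\]
The second factor tends to $\Lambda(f_0)\neq0$. Hence $e_N=e(\eps)+O(\eps^j)$ for every $j$, which proves part (b). \qed

\begin{thebibliography}{99}
\bibitem{aa} D. P. Arovas and A. Auerbach, Phys. Rev. B {\bf 38}, 316 (1988).
\bibitem{rs} N. Read and S. Sachdev, Phys. Rev. Lett. {\bf 66}, 1773 (1991).
\bibitem{cgt} H. A. Ceccatto, C. J. Gazza, and A. E. Trumper, Phys. Rev. B {\bf 47}, 12329 (1993).
\bibitem{trumper} A. E. Trumper, L. O. Manuel, C. J. Gazza, and H. A. Ceccatto, Phys. Rev. Lett. {\bf 78}, 2216 (1997).
\bibitem{quist} M. J. Quist, \emph{Schwinger-boson calculation for a frustrated antiferromagnet}, arXiv:cond-mat/0106630.
\bibitem{fc} R. Flint and P. Coleman, Phys. Rev. B {\bf 79}, 014424 (2009), arXiv:0810.5144. See Eqs.~(17) and (26); their $N$ is our $2N$, and their $A$ and $B$ are interchanged.
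\bibitem{ghioldi} E. A. Ghioldi \emph{et al.}, Phys. Rev. B {\bf 98}, 184403 (2018), arXiv:1802.06878.
\bibitem{zhang} S.-S. Zhang \emph{et al.}, arXiv:1905.10689 and arXiv:2109.03964.
\bibitem{yaffe} L. G. Yaffe, Rev. Mod. Phys. {\bf 54}, 407 (1982).
\bibitem{deleporte} A. Deleporte, \emph{Low-energy spectrum of Toeplitz operators: the case of wells}, arXiv:1609.05680.
\bibitem{mw} C. Manai and S. Warzel, arXiv:2302.00465.
\bibitem{bps} L. Bo{\ss}mann, S. Petrat, and R. Seiringer, arXiv:2006.09825.
\bibitem{lmh} U. L\"ow and E. M\"uller-Hartmann, \emph{Exact bounds on the critical frustration in the Shastry-Sutherland model}, arXiv:cond-mat/0104385, Eqs.~(3), (7) and (10).
\bibitem{bh} F. G. S. L. Brand\~ao and A. W. Harrow, Commun. Math. Phys. {\bf 342}, 47 (2016).
\bibitem{werner} R. F. Werner, Phys. Rev. A {\bf 58}, 1827 (1998).
\bibitem{ring} P. Ring and P. Schuck, \emph{The Nuclear Many-Body Problem} (Springer, New York, 1980).
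\bibitem{ss} B. S. Shastry and B. Sutherland, Physica B+C {\bf 108}, 1069 (1981).
\bibitem{cm} P. Corboz and F. Mila, Phys. Rev. B {\bf 87}, 115144 (2013).
\bibitem{wwg} H.-Q. Wu, M. Wu, and S.-S. Gong, arXiv:2605.24409.
\bibitem{nsh} H. Nakano, T. Sakai, and Y. Hosokoshi, arXiv:2601.21328.
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\end{thebibliography}

\end{document}
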